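# Existence and Persistence of Chimera Ising Walls in Forced Nonlocally Coupled Oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** A parametrically forced oscillatory medium has two locked states, and Kawamura found numerically that under nonlocal coupling the wall between them can have a drifting core. We prove that such chimera Ising walls exist on the infinite line, in an explicit parameter region that begins at the exact onset of drift and contains his parameter ratios. The proof covers the phase model with any even, decreasing kernel, and the weakly coupled complex Ginzburg-Landau equation with exponential kernel. In a smaller region, antisymmetric solutions keep a drifting core and locked tails for all time. Near onset they are attracted to a small neighborhood of the wall, and we obtain their frequency profile in closed form. We also construct a chimera hole in the unforced equation.

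## I. Introduction

In a chimera state, a medium of identical oscillators contains both a locked and a drifting region. The first examples were found on a ring [1,2] and in spiral waves [3]. Kawamura [4] found a third in the Ising wall [5] of a nonlocally coupled complex Ginzburg-Landau equation (CGLE) with parametric forcing. He simulated the wall, derived a self-consistency equation for its phase reduction, and solved that equation numerically at one parameter point. He also suggested, from a preliminary analysis, that the unforced equation has no chimera hole.

Much of the later theory [6] uses the Ott-Antonsen reduction [7]. This includes Omel'chenko's analysis of rings [8], the spatial dynamics of Smirnov, Osipov, and Pikovsky [9], and work on chimeras forced near their own frequency [10]. That reduction does not apply to the Ising wall, because the force on an oscillator contains two harmonics. Spiral chimeras have been treated by formal perturbation theory [11], and weak chimeras in finite networks have been treated rigorously [12]. We know of no existence proof for the chimera Ising wall.

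Here we give such a proof, and then control the time-dependent problem. The main new ingredient is a sector of the complex plane that is preserved by the mean response of one oscillator, whether it is locked or drifting. The self-consistency equation itself is that of Ref. [4]. Our dynamical estimates use invariant arcs, a standard tool in synchronization theory [13], together with frequency bounds in the spirit of Ref. [12].

Section II gives the model and the main theorem. Section III reduces the model and establishes the invariant sector, and Sec. IV solves the self-consistency equation. Section V treats the dynamics, Sec. VI constructs the hole, and Sec. VII lists what remains open.

## II. Chimera Ising Walls

The model of Ref. [4] is

$$\partial_tA=(1+ic_0)A-(1+ic_2)|A|^2A+K(1+ic_1)(B-A)+\gamma A^*,\qquad B=G*A,\tag{1}$$

with $x\in\mathbb R$. We take $G(x)=e^{-|x|}/2$ unless stated otherwise. Put $\tau e^{i\beta}=1+ic_2$ and

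$$a=\frac{K(1+c_1c_2)}{\gamma\tau},\qquad b=\frac{K(c_2-c_1)}{\gamma\tau},\qquad \nu=\frac{c_0-c_2}{\gamma\tau},\qquad \omega=\nu+b .\tag{2}$$

We assume $a\ge0$, $b>0$, and $|\nu|<1$. The case $b<0$ follows by complex conjugation. Write $a+ib=\kappa e^{i\alpha}$ with $0<\alpha\le\pi/2$, and $\nu=\cos2\chi$ with $0<\chi<\pi/2$. Set

$$\epsilon=\omega-1,\qquad M=\min\{b,\ b\cos\chi+a\sin\chi\}.\tag{3}$$

A *stationary state* is a continuous field $B(x)$ together with probability measures $\rho_x$ on the annulus $1/2\le|A|\le2$. Each $\rho_x$ is invariant under Eq. (1) with $B$ frozen at $B(x)$, and $B$ is the convolution of $G$ with the mean of $\rho_x$. An oscillator *drifts* if $\rho_x$ is carried by a periodic orbit, and is *locked* if $\rho_x$ is a point mass.

A *chimera Ising wall* is a stationary state with three properties:

- $B$ is odd and tends to the two opposite uniform locked states as $x\to\pm\infty$.
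- The oscillators in a neighborhood of $x=0$ drift.
- For large $|x|$ the oscillators are locked at linearly stable fixed points.

**Theorem 1.** *Fix $c_1$, $c_2$, $K/\gamma$, and $\nu$, and let $\gamma>0$ be sufficiently small. If $|\omega|<1$, no stationary state of Eq. (1) contains a drifting oscillator. If*

$$0<\epsilon<M/2,\qquad \omega\cos\alpha\le1,\tag{4}$$

*then Eq. (1) has a chimera Ising wall.*

For fixed $a$ and $\nu$, condition (4) holds for all small $\epsilon>0$. The onset at weak coupling is therefore exactly $\omega=1$. The necessary condition of Ref. [4], instability of $A=0$ at the center, holds for every $K<1$ and does not detect this onset.

Reference [4] uses $c_0=c_2=1$ and $c_1=-1/2$. Then $\chi=\pi/4$, $M=K/\gamma$, $\omega=3K/(2\sqrt2\gamma)$, and $\cos\alpha=1/\sqrt{10}$. Condition (4) becomes

$$0.943\approx\frac{2\sqrt2}{3}<\frac K\gamma<\frac{2\sqrt2}{3-\sqrt2}\approx1.784 .$$

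This interval contains the value $K/\gamma=1.5$ studied there.

## III. Phase reduction

### A. The reduced equation

We use the isochron coordinates [14]

$$A=r\exp[i(\psi+\psi_0+c_2\ln r)],\qquad \psi_0=\pi/4-\beta/2,$$

and put $z=Be^{-i\psi_0}=Re^{i\Psi}$. In the annulus, Eq. (1) becomes

$$\partial_tr=r(1-r^2)+O(\gamma),\qquad \partial_t\psi=\gamma\tau\,[\,v(\psi;z)+O(|r-1|)\,],$$

where

$$v(\psi;z)=p(\psi)-\kappa R\sin(\psi-\Psi+\alpha)=p(\psi)-\mu\cos\psi-\zeta\sin\psi .\tag{5}$$

Here

$$p=\omega-\cos2\psi=\epsilon+2\sin^2\psi,\qquad \mu(z)=\kappa R\sin(\alpha-\Psi),\qquad \zeta(z)=\kappa R\cos(\alpha-\Psi).$$

Both $\mu$ and $\zeta$ are real-linear in $z$. With time measured in units of $1/(\gamma\tau)$, the phase model is

$$\partial_t\psi=v(\psi;z),\qquad z=G*e^{i\psi}.\tag{6}$$

For $\nu=0$ this is Eq. (9) of Ref. [4] with a shifted phase. Its stable uniform states are $z=\pm e^{-i\chi}$. Stationary states and walls are defined as before, with measures on the circle.

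We use the reduction in two precise forms.

**(R1)** If $|A(x,0)|\equiv1$, the radial equation keeps $|r-1|=O(\gamma)$ for all time. The phase then obeys Eq. (6) with an added term that is $O(\gamma)$ uniformly in $x$ and $t$.

**(R2)** For frozen $z$ and $\gamma=0$, the circle $r=1$ is a compact, normally attracting manifold of equilibria. By Fenichel's theorem [15], it persists for small $\gamma$ as an invariant graph $r=1+O(\gamma)$, of class $C^3$ jointly in $\psi$ and the parameters. This circle attracts the annulus. The velocity on it is $v_\gamma=v+O(\gamma)$ in $C^2$, uniformly for bounded $z$.

The threshold follows from the identity

$$v(\psi;z)+v(\psi+\pi;z)=2p(\psi).$$

If $|\omega|\le1$, then $p$ has a zero, so $v$ has a zero for every $z$. No oscillator drifts in any stationary state of Eq. (6). If $|\omega|<1$, then $v$ takes both signs with a uniform margin, and so does $v_\gamma$. This proves the first assertion of Theorem 1.

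### B. An invariant sector

Now assume $\omega>1$ and $\omega\cos\alpha\le1$. The second condition is equivalent to

$$k:=\sqrt{\frac{\omega-1}{\omega+1}}\le\tan\frac\alpha2 .$$

Consider the compact convex set

$$S=\{Re^{i\Psi}:\ 0\le R\le1,\ -\chi\le\Psi\le\alpha/2\}.$$

If $v(\cdot;z)$ has a zero, let $\psi_s$ be its first zero to the right of $-\pi/2$, and put $h(z)=e^{i\psi_s}$. Otherwise let $h(z)$ be the mean of $e^{i\psi}$ for the invariant density, which is proportional to $1/v$.

**Lemma.** *For every $z\in S$ we have $v(-\pi/2)>0$, and one of the following holds:*

1. *$v>0$ everywhere;*
2. *$v'(\psi_s)<0$;*
3. *$\psi_s$ is the only zero on the circle, and $v'(\psi_s)=0<v''(\psi_s)$.*

*If $\mu(z)>\epsilon$, case 2 holds and $-\chi\le\psi_s<0$. The map $h$ is continuous on $S$, and $h(S)\subset S$.*

*Proof.* At $z=0$ we have $v=p>0$ and $h=0$. For $z\in S\setminus\{0\}$,

$$\mu>0,\qquad -\tan\chi\le\frac\zeta\mu\le\cot\frac\alpha2,\qquad \zeta>-(\omega+1)\sin\chi,\qquad v(-\chi)\ge0 .\tag{7}$$

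The first two bounds follow from $\alpha/2\le\alpha-\Psi\le\pi/2+\chi$. The third follows from $\zeta=a\,\mathrm{Re}\,z+b\,\mathrm{Im}\,z\ge-b\sin\chi$ and $b<\omega+1$. The fourth follows from $v(-\chi)=b-\kappa R\sin(\alpha-\chi-\Psi)$, where the angle lies in $(-\pi/2,\alpha]$. In particular $v(-\pi/2)=\omega+1+\zeta>0$.

*Zeros.* Write $c=\cos\psi$ and $s=\sin\psi$, and put $V=v/c$ on $|\psi|<\pi/2$. Then

$$c^2V'=g(s)-\zeta,\qquad g(s)=s(\omega+3-2s^2).$$

The function $g$ is odd, is concave on $[0,1]$, and satisfies $|g(s)|\ge(\omega+1)|s|$ with $g(1)=\omega+1$. By Eq. (7), $V'<0$ on $(-\pi/2,-\chi]$ and $V(-\chi)\ge0$. Hence $\psi_s\ge-\chi$ whenever it exists.

Suppose $\zeta<\omega+1$. Then $g-\zeta$ has exactly one zero in $(-1,1)$, and that zero is simple. Thus $V$ has one critical point, a nondegenerate minimum. Moreover $v(\pm\pi/2)>0$, and $v(\pi-\psi)=v(\psi)+2\mu c>v(\psi)$ for $|\psi|<\pi/2$. Cases 1, 2, and 3 therefore occur when $\min V$ is positive, negative, and zero, respectively. If $\mu>\epsilon$, then $v(0)=\epsilon-\mu<0$, which gives case 2 with $\psi_s<0$.

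Suppose instead $\zeta\ge\omega+1$. Then $\mu\ge k\zeta>\epsilon$, so $v(0)<0$. Since $V'<0$ on $(-\pi/2,0]$, we again have case 2 with $\psi_s<0$.

*Continuity.* This is clear in cases 1 and 2. As $z$ approaches a point of case 3, any zero of $v$ tends to the double zero. If there is no zero, $\int d\psi/v$ diverges while $1/v$ stays bounded away from the double zero, so the density concentrates there. Hence $h$ is continuous, and the mean frequency tends to zero at such points.

*Invariance.* Clearly $|h|\le1$, and $h\in S$ if $\psi_s\le0$. In all other cases we claim

$$\mathrm{Re}\,h\ge0,\qquad \zeta\,\mathrm{Im}\,h\ge0,\qquad \mu\,|\mathrm{Im}\,h|\le k^2|\zeta|\,\mathrm{Re}\,h.\tag{8}$$

Together with Eq. (7) and $k^2\cot(\alpha/2)\le\tan(\alpha/2)$, this gives $h\in S$.

Let $0<\psi_s<\pi/2$. At $\psi_s$ we have $\mu c+\zeta s=p$. Also $X:=\zeta c-\mu s\ge p'=4sc$, because $v'\le0$. Therefore

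$$\mu=pc-Xs\le(\omega-1)c,\qquad \zeta=ps+Xc\ge(\omega+1)s,$$

which proves Eq. (8).

In the drifting case, reflecting $\psi$ lets us assume $\zeta\ge0$. Comparing $v$ at $\psi$ with $v$ at $\pi-\psi$ and at $-\psi$ gives the first two inequalities. For the third, substitute

$$(c,s)=\frac{(\cos\vartheta,\ k\sin\vartheta)}{N(\vartheta)},\qquad N^2=\cos^2\vartheta+k^2\sin^2\vartheta .$$

Then $p=\epsilon/N^2$ and $d\psi=k\,d\vartheta/N^2$. Write $(\mu,k\zeta)=L(\cos\vartheta_0,\sin\vartheta_0)$ with $0\le\vartheta_0<\pi/2$, and put $u=\vartheta_0-\vartheta$. Adding the contributions of $u$ and $u+\pi$ gives

$$\int_0^{2\pi}\frac{k^2\zeta c-\mu s}{v}\,d\psi
=k^2L\int_0^{2\pi}\frac{\sin u\,du}{N(\epsilon-LN\cos u)}
=k^2L^2\int_{-\pi/2}^{\pi/2}\frac{\sin2u\,du}{\epsilon^2-L^2N^2(\vartheta_0-u)\cos^2u}.$$

The last denominator is positive because $v>0$. For $0<u<\pi/2$,

$$N^2(\vartheta_0-u)-N^2(\vartheta_0+u)=(1-k^2)\sin2\vartheta_0\,\sin2u\ge0 .$$

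The contribution of $u$ is thus at least as large in magnitude as that of $-u$. The integral is nonnegative, which is the third inequality. ∎

## IV. Self-Consistent Theory

### A. The phase model

Here $G\ge0$ may be any even kernel of unit integral that is nonincreasing for $x>0$. Put $F(x)=\int_0^xG$. On odd functions, convolution with $G$ acts through

$$D(x,y)=G(x-y)-G(x+y)\ge0,\qquad x,y>0 .$$

Given $\ell>0$, define the total, outer, and inner weights

$$m(x)=\int_0^\infty D\,dy=2F(x),\qquad w(x)=\int_\ell^\infty D\,dy=F(x-\ell)+F(x+\ell),\qquad n=m-w .$$

Thus $m\le1$, and $w(x)\ge F(2\ell)$ for $x\ge\ell$.

For the exponential kernel, $m=1-e^{-x}$. Also $w=e^{-\ell}\sinh x$ for $x\le\ell$, and $n=e^{-x}(\cosh\ell-1)$ for $x\ge\ell$. These formulas give

$$w\ge e^{-\ell}m,\qquad n\le\ell m\qquad(x>0).\tag{9}$$

For an odd configuration and $x>0$, Eq. (5) can be written

$$v=\nu-\cos2\psi+b[1-m(x)]+\int_0^\infty D(x,y)\,\Gamma(\psi(y)-\psi)\,dy,\tag{10}$$

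where

$$\Gamma(u)=b-\kappa\sin(\alpha-u)=b(1-\cos u)+a\sin u .$$

In a stationary state, $\Gamma$ is averaged over $\rho_y$.

**Theorem 2.** *Assume (4), and choose $\ell$ with $MF(2\ell)>\epsilon$. Then Eq. (6) has a chimera Ising wall whose oscillators at $x\ge\ell$ are stably locked in $[-\chi,0)$. The mean frequency is continuous in $x$, equals $\sqrt{\omega^2-1}$ at $x=0$, and vanishes for $|x|\ge\ell$.*

Such an $\ell$ exists because $F(\infty)=1/2$. For the phase model simulated in Ref. [4], one may take $\ell=0.8$.

*Proof.* We seek a fixed point of

$$(Tz)(x)=\int_0^\infty D(x,y)\,h(z(y))\,dy\tag{11}$$

in the set

$$\mathcal X=\{z\in C([0,\infty),S):\ \mu(z(x))\ge MF(2\ell)\ \text{for }x\ge\ell\}.$$

This set is convex and closed under locally uniform convergence, and it contains $z\equiv1$.

Let $z\in\mathcal X$. Since $h(S)\subset S$, $0\in S$, and $m\le1$, the function $Tz$ takes values in $S$. For $y\ge\ell$, the Lemma gives $h=e^{i\psi_s}$ with $\psi_s\in[-\chi,0]$. On this arc $\mu(h)=\kappa\sin(\alpha-\psi_s)$ is concave in $\psi_s$, so $\mu(h)\ge M$. For $y<\ell$ we have $\mu(h)\ge0$. Hence $\mu(Tz)\ge Mw$, and $T\mathcal X\subset\mathcal X$.

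The map $T$ is continuous by dominated convergence. Its image is equicontinuous because translation is continuous in $L^1$, so the image is relatively compact. The Schauder-Tychonoff theorem gives a fixed point $z$.

We have $z(0)=0$. Since $v(\psi+\pi;-z)=v(\psi;z)$, the odd extension of $z$ is a stationary state. At $x=0$ the velocity is $p>0$, with mean frequency $\sqrt{\omega^2-1}$. The Lemma gives the remaining statements about locking and frequency.

It remains to find the limit at infinity. Write $\limsup_{x\to\infty}\psi_s(x)=-\chi+d$, with $0\le d\le\chi$. Evaluate Eq. (10), with $v=0$, along a sequence realizing this limit. Then $m\to1$, and the weight of any bounded interval of $y$ tends to zero. The phase differences lie asymptotically in $[-d,0]$, where $\Gamma$ is convex. Therefore

$$2\sin d\,\sin(2\chi-d)\le\max\{0,\Gamma(-d)\}.\tag{12}$$

If $d>0$, the left side is positive. Since $\Gamma(-d)=\sin d\,[b\tan(d/2)-a]$, Eq. (12) then requires

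$$E(d):=2\sin(2\chi-d)+a-b\tan(d/2)\le0 .$$

However, $E$ is concave on $[0,\chi]$, $E(0)>0$, and

$$E(\chi)\sin\chi=b\cos\chi+a\sin\chi-\epsilon>0 .$$

So $d=0$. It follows that $\psi_s(x)\to-\chi$ and $z(x)\to e^{-i\chi}$. ∎

### B. The Ginzburg-Landau equation

We now complete the proof of Theorem 1.

*A larger sector.* For small $\delta>0$, let $S'$ be $S$ with radius $1+\delta^2$ and with $\chi$ replaced by $\chi'=\chi+\delta$. Let $M'$ be the corresponding value of $M$. On $S'$,

$$v(-\chi')\ge\nu-\cos2\chi'-b\delta^2>0,$$

and the other bounds in Eq. (7) also hold with $\chi'$. The proof of the Lemma therefore applies to $S'$, and now $\psi_s>-\chi'$ strictly.

Define $h_\gamma$ as the mean of $Ae^{-i\psi_0}$ on the invariant circle of (R2), using $v_\gamma$ in place of $v$. A velocity that is $C^2$-close to one of the three types in the Lemma is again of one of these types. Indeed, near case 3 it is strictly convex on a small interval and positive elsewhere. The continuity argument then shows that $h_\gamma(z)$ is jointly continuous in $(z,\gamma)$. Hence $\eta=\sup_{S'}|h_\gamma-h|\to0$ as $\gamma\to0$.

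*A fixed point.* Choose $\mu_1$ with $\epsilon<\mu_1<M'F(2\ell)$. Define $\mathcal X'$ as before, using $S'$ and the bound $\mu\ge\mu_1$. Let $T_\gamma$ be the map (11) with $h_\gamma$.

For $z\in\mathcal X'$ and $y\ge\ell$, the value $h(z(y))$ lies in a fixed compact subarc of $(-\chi',0)$. Its distance from the line through either straight edge of $S'$ is at least some $d_0>0$. By Eq. (9), the signed distance of $T_\gamma z$ from that line is at least

$$d_0w-\eta m\ge(d_0e^{-\ell}-\eta)m\ge0$$

for small $\gamma$. Also $|T_\gamma z|\le1+\eta$ and $\mu(T_\gamma z)\ge M'w-\kappa\eta$. Thus $T_\gamma\mathcal X'\subset\mathcal X'$ for small $\gamma$. There is again a fixed point, with a drifting core and stably locked tails.

*The limit at infinity.* Apply the argument for Eq. (12) to the phases $\psi_s(z(x))\ge-\chi-\delta$. It gives Eq. (12) with an added error $O(\delta+\eta)$ whenever $d>0$. Taking first $\delta$ and then $\gamma$ small, we confine $z(x)$ for large $x$ to any prescribed neighborhood of $e^{-i\chi}$.

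Near $e^{-i\chi}$ the locked branch of $h$ is smooth. Its derivative there has eigenvalues $0$ and $a/(a+2\sin2\chi)<1$. In a suitable norm, $h_\gamma$ is therefore a contraction of a fixed small ball, with some factor $\theta<1$. Its fixed point $z_\gamma$ is the uniform locked state. The equation $z=T_\gamma z$ gives

$$\limsup_{x\to\infty}\|z-z_\gamma\|\le\theta\limsup_{x\to\infty}\|z-z_\gamma\| .$$

Hence $z(x)\to z_\gamma$. ∎

## V. Persistence and attraction

We return to the exponential kernel and drop the assumption of stationarity. A solution of Eq. (6), measurable in $x$, is called *odd* if $e^{i\psi(-x,t)}=-e^{i\psi(x,t)}$ for $x\ne0$. The dynamics preserves this symmetry.

**Theorem 3.** *Suppose $0<\epsilon<M^2/[2(M+\kappa)]$. Choose $0<\ell\le\ln(1+M/\kappa)$ with*

$$f(\ell):=\tfrac12\left[M(1-e^{-2\ell})-\kappa(1-e^{-\ell})^2\right]>\epsilon .\tag{13}$$

*Let $\psi$ be an odd solution with $\psi(x,0)\in[-\chi,0]$ for $x\ge\ell$ and arbitrary initial phases on $(0,\ell)$. Then $\psi(x,t)\in[-\chi,0]$ for all $x\ge\ell$ and $t\ge0$. Wherever $\kappa m(|x|)<\epsilon$, every limit point of $\psi(x,t)/t$ lies between the two positive numbers*

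$$\sqrt{[\omega\mp\kappa m(|x|)]^2-1}.$$

*For $\chi'>\chi$ close to $\chi$, these statements survive the addition to Eq. (6) of any term bounded by a sufficiently small $\delta$. The arc then becomes $[-\chi',0]$, and $\kappa m$ becomes $\kappa m+\delta$.*

The choice $\ell=\ln(1+M/\kappa)$ is always allowed, since it gives $f=M^2/[2(M+\kappa)]$.

*Proof.* Take $\chi'>\chi$ so close to $\chi$ that Eq. (13) holds with $M'$. Suppose that at some time all phases at $y\ge\ell$ lie in $[-\chi',0]$, and let $x\ge\ell$.

At the upper end of the arc,

$$v(0)=\epsilon-\mu\le\epsilon-[M'w(x)-\kappa n(x)].$$

The bracket increases with $x$. At $x=\ell$ it equals the left side of Eq. (13) with $M'$. So $v(0)$ is uniformly negative.

At the lower end, use Eq. (10). We have $\Gamma\ge0$ for the outer oscillators and $\Gamma\ge-\kappa$ for the inner ones. Hence

$$v(-\chi')\ge\nu-\cos2\chi'+e^{-x}[b-\kappa(\cosh\ell-1)]\ge\nu-\cos2\chi'>0,$$

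because $\cosh\ell-1\le e^\ell-1\le b/\kappa$.

Both strict inequalities survive a small added term. Since $z$ is Lipschitz in $t$, uniformly in $x$, they also remain valid for a short further time, during which no outer phase can leave the arc. The arc is therefore invariant. Without the added term we may let $\chi'\downarrow\chi$.

Finally, oddness gives $|z|\le m(|x|)$, so $|\partial_t\psi-p(\psi)|\le\kappa m+\delta$. Comparison with $\dot\psi=\omega'-\cos2\psi$, whose mean frequency is $\sqrt{\omega'^2-1}$, gives the frequency bounds. ∎

By (R1), the perturbed statement applies to Eq. (1) for small $\gamma$. It also applies to the infinite lattice $x_j=(j+\frac12)\Delta x$ with weights $G(x_j-x_k)\Delta x$, for small $\Delta x$. The piecewise constant interpolation of a lattice solution obeys Eq. (6) up to a uniform error $O(\Delta x)$.

For the coefficients of Ref. [4], Theorem 3 covers $0.943\le K/\gamma\le1.21$. The step used there as initial condition is admissible: up to an overall sign, it has $\psi=-\pi/8$ for $x>0$.

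Near onset, these solutions come close to the stationary wall and stay close.

**Theorem 4.** *Fix $a\ge0$ and $0\le\nu<1$. Put $b=1-\nu+\epsilon$ and $\ell=16\epsilon/(1-\nu)$, with $\epsilon>0$ small. Let $z_*$, with locked phases $\psi_*$, be a wall constructed in Theorem 2. There is a constant $C=C(a,\nu)$ such that every solution of Eq. (6) in Theorem 3 satisfies, for $t\ge2/\epsilon$,*

$$|z(x,t)-z_*(x)|\le C\epsilon\min\{|x|,1\},\qquad \sup_{x\ge\ell}|\psi(x,t)-\psi_*(x)|\le C\epsilon^{3/2}.\tag{14}$$

*Let $\Lambda=\mu(z_*'(0))$, which lies in $[Me^{-\ell},\kappa]$, and put $\xi=\Lambda|x|/\epsilon$. Oscillators with $\xi\ge1+C\epsilon$ have bounded phase, and those with $\xi\le1-C\epsilon$ rotate forever. For fixed $\xi<1$, every limit point of $\psi(x,t)/t$ has the form*

$$\bar\omega=\frac{2\sqrt{2\epsilon}}{(1-\xi)^{-1/2}+(1+\xi)^{-1/2}}\,\bigl[1+O(\sqrt\epsilon)\bigr].\tag{15}$$

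*Proof.* Here $\chi\le\pi/4$ and $M\ge b/\sqrt2$, so $f(\ell)=M\ell+O(\ell^2)>\epsilon$. Theorems 2 and 3 both apply with this $\ell$. For $x\ge\ell$ and small $\epsilon$,

$$bw\ge15\epsilon,\qquad n\le\ell^2/2,\qquad \epsilon+\kappa n\le bw/8 .$$

*Step 1: the outer phases move away from zero.* For $x\ge\ell$ write $\psi(x)=-\sigma$ and $s=\sin\sigma$. For $y\ge\ell$, the difference $d=\psi(x)-\psi(y)$ lies in $[-\sigma,\chi-\sigma]$. Thus

$$\kappa\sin(d+\alpha)=b\cos d+a\sin d\ge b/\sqrt2-as,$$

and

$$v\le\epsilon+\kappa n+2s^2+aws-\frac{bw}{\sqrt2}\le\Bigl(2s^2+aws-\frac{bw}2\Bigr)-\epsilon .$$

The last step uses $15(1/\sqrt2-5/8)>1$. The expression in parentheses increases with $\sigma$, and $\dot\sigma\ge\epsilon$ while it is nonpositive. For $t\ge1/\epsilon$ we therefore have

$$2s^2+aws\ge bw/2 .\tag{16}$$

The wall also satisfies Eq. (16), since there $v=0$. So does every convex combination of $\psi$ and $\psi_*$. Equation (16) implies $s^2\ge bw/8$ or $as\ge b/4$. In either case $s\ge\sqrt\epsilon$ for small $\epsilon$.

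*Step 2: contraction.* Put $u=\psi-\psi_*$ on $x\ge\ell$. Then

$$\partial_tu=-\langle2\sin2\sigma\rangle u-\int_\ell^\infty D\,\langle Q\rangle\,[u(x)-u(y)]\,dy+e,\qquad |e|\le2\kappa n\le\kappa\ell^2 .$$

Here $Q=a\cos d-b\sin d$, and $\langle\cdot\rangle$ averages over the segment from $\psi_*$ to $\psi$. The term $e$ contains the effect of the inner oscillators.

On the segment, $Q\ge-q$ with $q=b\sin(\chi-\sigma)-a/\sqrt2$. We claim that $wq\le s$, and may assume $q>0$. Put $\lambda=\sin^2(\pi/8)$, so that $s\sin(\chi-\sigma)\le\lambda$. Then $q>0$ gives $as\le\sqrt2\lambda b$, and Eq. (16) gives

$$2s^2\ge\bigl(\tfrac12-\sqrt2\lambda\bigr)bw=2\lambda bw .$$

Hence $wq\le s^2\sin(\chi-\sigma)/\lambda\le s$, as claimed.

Let $Q_-=\max\{-Q,0\}$. The diagonal damping exceeds the total absolute off-diagonal coupling by at least

$$\Bigl\langle2\sin2\sigma-2\int_\ell^\infty D\,Q_-\,dy\Bigr\rangle\ge(2\sqrt2-2)\langle s\rangle\ge0.8\sqrt\epsilon .$$

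The upper right derivative of $U=\sup_{x\ge\ell}|u|$ is therefore at most $-0.8\sqrt\epsilon\,U+\kappa\ell^2$. Thus $U\le C\epsilon^{3/2}$ for $t\ge2/\epsilon$. Since $|z-z_*|\le wU+2n$, Eq. (9) gives Eq. (14).

*Step 3: the core.* The wall obeys $z_*''=z_*-h$, so $|z_*(x)-z_*'(0)x|\le x^2$. The bounds on $\Lambda$ follow from $Mw\le\mu(z_*)\le\kappa m$. For $0\le x\le\ell$ and $t\ge2/\epsilon$, Eq. (14) now gives

$$\mu=\epsilon\xi+O(\epsilon^2),\qquad\zeta=O(\epsilon).$$

Enlarge $C$ if necessary. If $\xi\ge1+C\epsilon$, then $v(0)<0<v(-\pi/2)$ at all these times, which prevents rotation. If $\xi\le1-C\epsilon$, then $v\ge\epsilon-|\mu|-\zeta^2/8\ge\epsilon^2$.

For fixed $\xi<1$, uniformly in $\psi$ and $t$,

$$v=\bigl[1+O(\sqrt\epsilon)\bigr]\bigl[\epsilon(1-\xi\,\mathrm{sgn}\cos\psi)+2\sin^2\psi\bigr].$$

Now use $\int_{-\pi/2}^{\pi/2}d\psi/(e_0+2\sin^2\psi)=\pi/\sqrt{e_0(e_0+2)}$ with $e_0=\epsilon(1\mp\xi)$. Each revolution takes the time

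$$\frac{\pi}{\sqrt{2\epsilon}}\bigl[(1-\xi)^{-1/2}+(1+\xi)^{-1/2}\bigr]\bigl[1+O(\sqrt\epsilon)\bigr],$$

which proves Eq. (15). ∎

The edge of the core is thus at $|x|=\epsilon/\Lambda+O(\epsilon^2)$, whatever the initial phases inside $(0,\ell)$. The limiting shape (15) is independent of $a$ and $\nu$.

## VI. Chimera holes

Let $\gamma=0$ and write $(1-ic_1)(1+ic_2)=\sigma_0e^{i\alpha}$. By a *chimera hole* we mean a stationary state in a rotating frame, with odd $B$, a drifting core, and locked tails that approach plane waves.

**Theorem 5.** *There is $\alpha_0>0$ such that, for any $c_1,c_2$ with $0<\alpha<\alpha_0$ and all sufficiently small $K>0$, Eq. (1) with $\gamma=0$ has a chimera hole. Its core has width of order $\alpha$.*

The small-$\alpha$ regime is the one used formally for spirals in Ref. [11]. The variables $R$ and $J$ below are those of Ref. [9].

*Proof.* Use a frame rotating at frequency $c_0-c_2+K\sigma_0(\sin\alpha-\Delta)$, and freeze $B=R\in[0,3]$. As in (R2), the phase on the invariant circle obeys

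$$\dot\phi=K\sigma_0[\Delta-R\sin(\phi+\alpha)+O(K)],$$

with the error measured in $C^2$. The mean $h(R,\Delta)$ of $A$ is continuous, by the argument of Sec. IV B. For $R\ge2\Delta$ it converges in $C^1$, as $K\to0$, to $\exp[i\arcsin(\Delta/R)-i\alpha]$.

For $\varrho\in[1/2,3/2]$, the implicit function theorem gives $\Delta=\varrho\sin\alpha+O(K)$ such that $h(\varrho,\Delta)$ is real. With this choice write $h=P(R)-iY(R)$. Then $Y(\varrho)=0$ and $P(\varrho)=1+O(K)$. For small $K$,

$$|h(R)-h(\varrho)|\le C\min\{1,\ \alpha|R-\varrho|/R\},\tag{17}$$

where $C$ now denotes absolute constants. For $R\ge2\Delta$ this follows from $|\partial_Rh|\le C\alpha/R^2$, and for $R\le2\Delta$ it follows from $|h|\le2$.

Put $B=Re^{i\Phi}$ and $J=R^2\Phi'$ on $x>0$. The self-consistency equation $B-B''=h(R)e^{i\Phi}$ holds if

$$J(x)=\int_0^xR\,Y(R)\,dy,\qquad R-R''=P(R)-J^2/R^3 .\tag{18}$$

We seek $R=\varrho m+u$, where $m=1-e^{-x}$ and $u$ is continuous with $|u|\le me^{-x/2}/4$. For such $u$ we have $m/4\le R\le2m$ and $|R-\varrho|\le2e^{-x/2}$. Equation (17) then gives the following bounds, with $J_\infty=\lim_{x\to\infty}J$:

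- For $x\le1$: $|h(R)-h(\varrho)|\le C\sqrt{\alpha/x}$ and $|J|\le C\sqrt\alpha\,x^{3/2}$.
- For $x\ge1$: $|h(R)-h(\varrho)|+|J-J_\infty|\le C\alpha e^{-x/2}$ and $|J|\le C\sqrt\alpha$.

Consequently the function

$$W=P(R)-P(\varrho)-J^2/R^3+J_\infty^2/\varrho^3$$

satisfies $|W|\le C\sqrt\alpha\,(1+x^{-1/2})e^{-x/2}$. Define

$$\tilde u(x)=\int_0^\infty D(x,y)W(y)\,dy,\qquad \tilde\varrho=P(\varrho)-J_\infty^2/\varrho^3 .$$

Since $D\le\min\{x,e^{-|x-y|}\}$, we get $|\tilde u|\le C\sqrt\alpha\,me^{-x/2}$. Also $\tilde\varrho=1+O(\alpha)+O(K)$.

For small $\alpha$ and $K$, the map $(u,\varrho)\mapsto(\tilde u,\tilde\varrho)$ therefore preserves our closed convex set. It is continuous under locally uniform convergence, and the functions $\tilde u$ are uniformly Lipschitz. The Schauder-Tychonoff theorem gives a fixed point. There $R-R''=\varrho+W$, which is Eq. (18).

The derivative $\Phi'=J/R^2$ is integrable at zero. The resulting $B$ is bounded and vanishes at zero, so $B=\int_0^\infty D\,h\,e^{i\Phi}dy$. Its odd extension is a stationary state.

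The oscillators drift exactly where $R<\Delta+O(K)$. Since $m/4\le R\le2m$, the core has width of order $\alpha$. As $x\to\infty$, we have $R\to\varrho$ and $\Phi'\to J_\infty/\varrho^2$ exponentially, so the tails approach plane waves. ∎

## VII. Concluding remarks

We have proved that chimera Ising walls exist in an infinite medium and have located their onset at weak coupling. Theorem 2 includes the exact phase-model parameters of Ref. [4]. Closer to onset, Theorems 3 and 4 show that the wall persists in the time-dependent problem and fix the width and frequency profile of its core.

These results have the following limits.

- Theorems 3 and 4 concern odd solutions. Stability against perturbations that break this symmetry is not proved.
- For the coefficients of Ref. [4], all-time persistence is proved up to $K/\gamma=1.21$. At $K/\gamma=1.5$ we prove only that the stationary wall exists.
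- Theorem 1 gives no explicit bound on $\gamma$, so it does not certify the particular value $\gamma=0.04$. The upper restrictions in (4) are sufficient conditions, and we do not claim that they are necessary.
- Theorem 5 shows that a chimera hole does exist without forcing, but says nothing about its stability. An instability would be consistent with its absence from the preliminary analysis of Ref. [4].

## References

[1] Y. Kuramoto and D. Battogtokh, Nonlinear Phenom. Complex Syst. **5**, 380 (2002).

[2] D. M. Abrams and S. H. Strogatz, Phys. Rev. Lett. **93**, 174102 (2004).

[3] S. Shima and Y. Kuramoto, Phys. Rev. E **69**, 036213 (2004).

[4] Y. Kawamura, Phys. Rev. E **75**, 056204 (2007); arXiv:nlin/0703015.

[5] P. Coullet, J. Lega, B. Houchmanzadeh, and J. Lajzerowicz, Phys. Rev. Lett. **65**, 1352 (1990).

[6] M. J. Panaggio and D. M. Abrams, Nonlinearity **28**, R67 (2015).

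[7] E. Ott and T. M. Antonsen, Chaos **18**, 037113 (2008).

[8] O. E. Omel'chenko, Nonlinearity **26**, 2469 (2013); **31**, R121 (2018).

[9] L. A. Smirnov, G. V. Osipov, and A. Pikovsky, J. Phys. A **50**, 08LT01 (2017).

[10] M. I. Bolotov, L. A. Smirnov, G. V. Osipov, and A. Pikovsky, arXiv:1912.06546.

[11] E. A. Martens, C. R. Laing, and S. H. Strogatz, Phys. Rev. Lett. **104**, 044101 (2010).

[12] P. Ashwin and O. Burylko, Chaos **25**, 013106 (2015); C. Bick and P. Ashwin, Nonlinearity **29**, 1468 (2016).

[13] F. Dörfler and F. Bullo, Automatica **50**, 1539 (2014).

[14] Y. Kuramoto, *Chemical Oscillations, Waves, and Turbulence* (Springer, 1984).

[15] N. Fenichel, J. Differential Equations **31**, 53 (1979).
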